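\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\nin}{\par\noindent}
\newcommand{\bs}{\par\bigskip}
\newcommand{\ms}{\par\medskip}
\newcommand{\sk}{\par\smallskip}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\vt}{\vartheta}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\e}{{\mathbf e}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Vc}{{\mathcal V}}
\newcommand{\St}{\widetilde S}
\newcommand{\Yt}{\widetilde Y}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\vir}{{\rm vir}}
\newcommand{\fa}{\langle\alpha\rangle}
\begin{document}
\title[Hirzebruch-Milnor classes of arbitrary hypersurfaces]{Hirzebruch-Milnor classes and Steenbrink spectra\\ of arbitrary hypersurfaces}
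\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a closed formula for the Hirzebruch-Milnor class of a hypersurface in terms of spectral numbers, assuming only that the weight-graded vanishing cohomology has finite monodromy. This removes one of the two hypotheses in a theorem of Maxim, Saito and Sch\"urmann. It weakens the other to a condition which is also necessary when the singular locus is a projective curve or a single projective stratum. With no assumption, we compute the difference between the virtual and the actual Hirzebruch class modulo $(1+y)^3$. A pair of equisingular hypersurfaces shows that the next coefficient is not determined by spectra and Chern classes.
\end{abstract}
\maketitle

\centerline{\bf Introduction}
\bs\nin
Let $Y$ be a smooth connected quasi-projective complex variety of dimension $n$. Let $X$ be the zero scheme of a section $s\ne0$ of a line bundle $L$, and put $\Si={\rm Sing}\,X$, $\ell=c_1(L)$, $\HH_k={\rm CH}_k\otimes\Q$. The Hirzebruch class of $X$ in the sense of \cite{BSY} differs from the virtual one by a class living on $\Si$, the {\it Hirzebruch-Milnor class} (see \cite{CMSS}, \cite{MSS1} and (1.3) below):
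$$T^{\vir}_{y*}(X)-T_{y*}(X)=(i_{\Si,X})_*M_y(X).\leqno(0.1)$$
For $y=-1$, Parusi\'nski and Pragacz \cite{PP} expressed this difference through the Euler characteristics of the Milnor fibers. One would like a similar formula for all $y$, with Steenbrink spectra in place of Euler characteristics.
\sk
Maxim, Saito and Sch\"urmann \cite[Theorem 1]{MSS2} found such a formula for the contribution of the complement of a general hyperplane section. They take $Y$ projective and $L$ very ample, and make two assumptions along each stratum of $\Si$ in that complement:
\sk\nin
$(a)$ the vanishing cohomology groups form locally constant variations of mixed Hodge structure;
\sk\nin
$(b)$ each eigenspace of the Milnor monodromy is a sum of copies of one local system of rank $1$, the same in all cohomological degrees.
\sk\nin
This covers hyperplane arrangements, see also \cite{LY}. Later work gave formulas in terms of vanishing cycle Hodge modules \cite{MSS3}, classes for arbitrary hypersurfaces and local complete intersections \cite{MSY}, \cite{DMO}, and a reduction of complete intersections to hypersurfaces \cite{CCMS}. To our knowledge, it has remained open whether $(a)$ and $(b)$ are needed for a formula in terms of spectra.
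\sk
Throughout the paper we write
$$u=1+y,\quad t=-y,\quad\e(\al)=\exp(2\pi i\al),\quad\fa=\al+1-\lceil\al\rceil\in(0,1].$$
Let $P$ be the complement of the zero section in $L$, with the function $f(v)=s(x)/v$ for $v\in L_x$. Choose a stratification of $\Si$ by smooth connected strata $S$ such that the sheaves $\Hc^j_S:=\Hc^j\varphi_f\Q_P|_{P_S}$ are local systems, where $P_S=P|_S$. They underlie variations of mixed Hodge structure. Our condition is:
\sk\nin
$(a')$ the local systems $\Gr^W_k\Hc^j_S$ have finite monodromy.
\sk\nin
It follows from $(a)$, see (1.2).
\sk
For each $S$ choose a {\it good compactification} $\pi_S:\St\to\Si$. This is a proper extension of $S\hookrightarrow\Si$ to a smooth quasi-projective variety in which the complement $D=\bigcup_iD_i$ of $S$ is a divisor with simple normal crossings. A {\it face} $Z$ of $\St$ is a connected component of some $\bigcap_{i\in I}D_i$. We write $I=I(Z)$, and allow $Z=\St$, $I(Z)=\emptyset$.
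\sk
Let $\sum_\al n_{S,\al}q^\al$ be the spectrum of a local equation of $X$ at a point of $S$. The local monodromies around the $D_i\supset Z$, with eigenvalues $\e(-\be_i)$, split its coefficients as
$$n_{S,\al}=\sum_{\be\in(0,1]^{I(Z)}}n_{Z,\al,\be},$$
see (1.2.1). For curves these are the numbers which occur in Steenbrink's conjecture \cite{St2}, \cite{Sa2}. Put
$$\ep_{Z,\be}=[Z]\prod_{i\in I(Z)}\frac{e^{-u\be_iD_i}-1}{D_i},\qquad
\La_{\St}=td_{(1+y)*}\sum_k\bigl[\Omega^k_{\St}(\log D)\bigr]y^k.$$
\ms\nin
{\bf Theorem 1.} (i) {\it If $(a')$ holds for all strata, then in $\HH_\bullet(\Si)[y]$ we have}
$$M_y(X)=\frac{(-1)^{n-1}u}{1+ye^{-u\ell}}\sum_{S,Z,\al,\be}n_{Z,\al,\be}\,t^{\lfloor n-\al\rfloor}e^{-u\fa\ell}\cap\pi_{S*}\bigl(\ep_{Z,\be}\cap\La_{\St}\bigr).\leqno(0.2)$$
(ii) {\it If $\Si$ is projective and $(0.2)$ holds, then $(a')$ holds for all strata of dimension $\dim\Si$. In particular, $(a')$ is equivalent to $(0.2)$ if $\Si$ is a projective curve or a single projective stratum.}
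\ms
Thus $(b)$ is not needed, nor is any positivity of $L$ or any hyperplane section. The formula of \cite{MSS2} is recovered in (2.5). The factor $u/(1+ye^{-u\ell})$ belongs to $\Q[y][[\ell]]$ and equals $(1+\ell)^{-1}$ for $y=-1$, where (0.2) becomes the formula of \cite{PP}.
\sk
We next drop $(a')$ as well. Write $n_{x,\al}=n_{S,\al}$ for $x\in S$. Define constructible functions on $X$, supported on $\Si$, by
$$\nu_0(x)=(-1)^{n-1}\sum_\al n_{x,\al},\qquad\nu_1(x)=(-1)^{n-1}\sum_{\al\in\Z}n_{x,\al},$$
$$\nu_2(x)=(-1)^{n-1}\sum_\al n_{x,\al}\bigl(6\fa^2-6\fa+1\bigr).$$
Let $\rho:\Yt\to Y$ be a projective embedded resolution of $X$ which is an isomorphism outside $\Si$. Write $\rho^*X=\sum_im_iE_i$ and $K_{\Yt/Y}=\sum_ik_iE_i$. Put $E_I=\bigcap_{i\in I}E_i$, $E_I^\circ=E_I\setminus\bigcup_{j\notin I}E_j$, $\chi_I(x)=\chi(E_I^\circ\cap\rho^{-1}(x))$, and
$$\eta=\sum_ik_i\chi_i+\sum_{i<j}\Bigl(\frac{m_i}{m_j}+\frac{m_j}{m_i}-3\Bigr)\chi_{ij}.$$
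Let $c_*$ be MacPherson's transformation. A subscript $(k)$ denotes the component of dimension $k$.
\ms\nin
{\bf Theorem 2.} {\it Put $\vt=1-u/2-u^2/12$ and $M=(1+\ell)^{-1}\cap c_*(\nu_0)$. For every hypersurface $X$, we have in $\HH_k(X)[y]$, modulo $(1+y)^3$,}
$$\aligned M_y(X)_{(k)}\equiv{}&\vt^{\,n-1-k}\bigl(M-(1-\vt)c_*(\nu_1)\bigr)_{(k)}\\
&+\frac{u^2}{12}\bigl((c_1(Y)-\ell)\cap M+\ell\cap c_*(\nu_2)-c_*(\eta)\bigr)_{(k)}.\endaligned\leqno(0.3)$$
\ms
The left-hand side of (0.1) has degree at most $\dim X$ in $y$, so (0.3) determines it for all surfaces. We call $\rho$ {\it simultaneous} if $\Si$ is smooth and connected, $\rho^{-1}(\Si)$ is a union of some $E_i$, and every $E_I$ contained in it is smooth over $\Si$.
\ms\nin
{\bf Corollary 1.} {\it If $X$ has a simultaneous resolution, then $\eta$ is constant on $\Si$ and is determined by the spectrum, $n$ and $\dim\Si$. Hence $(0.1)$ is given modulo $(1+y)^3$ by a universal expression in the spectrum, $\ell$, $c_1(Y)$ and the Chern classes of $\Si$.}
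\ms
Suppose now that $X$ is semi-weighted-homogeneous along a smooth projective $\Si$ of codimension $c$, with weights $w_1,\dots,w_c$, as defined in (3.1). Then the normal bundle of $\Si$ is filtered by weights, and each of its Chern roots $a_i$ has a weight $w_i$. In this case there is an exact formula without $(a')$.
\ms\nin
{\bf Proposition 1.} {\it In this situation $X$ has a simultaneous resolution, and
$$M_y(X)=\frac{(-1)^{c-1}u}{1+ye^{-u\ell}}\sum_\al t^{\,c-\lceil\al\rceil}e^{u(\lceil\al\rceil-1)\ell}\,\omega_\al\cap T_{y*}(\Si),\leqno(0.4)$$
where the classes $\omega_\al$ are defined by}
$$\sum_\al\omega_\al\,q^\al=\prod_{i=1}^c\frac{q^{w_i}e^{-ua_i}-qe^{-u\ell}}{1-q^{w_i}e^{-ua_i}}.\leqno(0.5)$$
\ms
This formula involves the individual roots $a_i$. Our last result shows that they cannot be eliminated.
\ms\nin
{\bf Theorem 3.} {\it There are a smooth projective variety $Y$ of dimension $10$, a very ample line bundle $L$, and hypersurfaces $X,X'\in|L|$ with the following properties.
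\sk\nin
{\rm(i)} Their singular loci $\Si,\Si'$ are numerically equivalent smooth connected curves of the same genus.
\sk\nin
{\rm(ii)} They are semi-weighted-homogeneous along these curves with the same weights. In particular, all their singular points have the same spectrum.
\sk\nin
{\rm(iii)} For some integer $N>0$,}
$$\chi_y(X')-\chi_y(X)=N\,y^2(1-y)(1-2y)(1+y)^3.$$
\ms
So no formula built from the spectra and the Chern classes of $Y$, $L$ and $\Si$ computes $M_y(X)$ in general, even for a single compact stratum. Moreover, the exponent $3$ in Corollary 1 is optimal. We do not claim that the dimension of the example is minimal, or that $\eta$ is determined by spectra in the absence of a simultaneous resolution.
\sk
Several ingredients come from earlier work. The specialization complex in (1.3) also underlies the classes of \cite{DMO}. Lemma (2.2) is a form of the residue formula of Esnault and Viehweg \cite[Appendix B]{EV}, see \cite{IS} for Chow groups. The role of Hodge bundles in formulas for $\chi_y$ is explained in \cite{CLMS}. Theorem 2 starts from the expansion behind the Libgober-Wood identity \cite{LW}, which is applied in \cite{BKL} to the spectrum of an isolated singularity.
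\sk
Section 1 collects the definitions and the results we quote. Theorems 1, 2 and Corollary 1 are proved in Section 2, and Proposition 1 and Theorem 3 in Section 3.

\bs\bs
\centerline{\bf 1. Preliminaries}
\bs\nin
This section fixes the conventions for Hirzebruch classes, spectra and the class $M_y(X)$.
\ms\nin
{\bf 1.1. Hirzebruch classes.} Let $T_y^*$ be the multiplicative class associated with
$$Q_y(a)=a(1+ye^{-ua})/(1-e^{-ua}).$$
For a local complete intersection $W$, the class $T^{\vir}_{y*}(W)$ is $T_y^*$ of the virtual tangent bundle, capped with $[W]$. Let $td_{(1+y)*}$ be the Todd class transformation followed by multiplication by $u^{-k}$ on $\HH_k$. Put $ch_u=\sum_ku^kch_k$.
\sk
For a bounded complex $K$ of mixed Hodge modules on $W$ (see \cite{Sa1}), one sets $T_{y*}(K)=td_{(1+y)*}\sum_p[\Gr_F^p{\rm DR}(K)]\,t^p$. The class $T_{y*}(W):=T_{y*}(\Q_{h,W})$ equals $T^{\vir}_{y*}(W)$ if $W$ is smooth, and has degree $\chi_y(W)$ if $W$ is projective. It is additive, and for a line bundle $p:W'\to W$ with Chern class $\ell$ one has $T_{y*}(W')=Q_y(\ell)\cap p^*T_{y*}(W)$, see \cite{BSY}. We need two further facts.
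\sk
First, stratify $W$ so that the cohomology sheaves of $K$ are local systems on each stratum $U$. They underlie admissible variations of mixed Hodge structure. Let $\M^j_U$ be their Deligne extensions to a good compactification $\pi_U:\widetilde U\to W$. Deligne extensions are always taken with residue eigenvalues in $(0,1]$; a residue $\be$ corresponds to the monodromy eigenvalue $\e(-\be)$. By \cite[Section 5]{MSS1} (see also \cite[1.4]{MSS3}),
$$T_{y*}(K)=\sum_{U,j,p}(-1)^jt^p\,\pi_{U*}\bigl(ch_u(\Gr_F^p\M_U^j)\cap\La_{\widetilde U}\bigr).\leqno(1.1.1)$$
Second, let $i:W_0\hookrightarrow W$ be a Cartier divisor defined by a function $\tau$. By \cite{Sch} (see also \cite[Section 3]{MSS1}),
$$T_{y*}(\psi_\tau\Q_{h,W})=i^!\,T_{y*}(W).\leqno(1.1.2)$$
\ms\nin
{\bf 1.2. Vanishing cohomology and spectra.} A stratification as in the introduction is obtained from any Whitney stratification of $X$ compatible with $\Si$. A nowhere vanishing local section $s'$ of $L$ is transversal to the $P_S$. By \cite{DMST}, the pull-back of $\Hc^j_S$ by $s'$ is therefore the variation formed by the reduced Milnor cohomology of $s/s'$. The monodromy of $\Hc^j_S$ along a fiber of $P_S\to S$ is the Milnor monodromy $T$, see \cite[Lemma 3.3]{MSS2}. A subscript $\la$ denotes an eigenspace of its semisimple part $T_s$.
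\sk
Let $Z$ be a face of $\St$. Let $H^j_Z$ be the limit of $\Hc^j_S$ at a point of $\pi_S^*P$ lying over a general point of $Z$. The limit Hodge filtration is stable under $T_s$ and under the semisimple parts of the local monodromies around the $D_i\supset Z$. Let $H^j_{Z,\al,\be}$ be their joint eigenspace with eigenvalues $\e(-\al)$ and $\e(-\be_i)$. We put
$$n_{Z,\al,\be}=\sum_j(-1)^{j-n+1}\dim\Gr_F^{\lfloor n-\al\rfloor}H^j_{Z,\al,\be}.\leqno(1.2.1)$$
For $Z=\St$ this is Steenbrink's definition of $n_{S,\al}$, normalized as in \cite{MSS2}.
\sk
Condition $(a')$ holds if and only if $F$ is locally constant on all the $\Gr^W_k\Hc^j_S$. Indeed, if $F$ is locally constant, the monodromy preserves a lattice and a positive definite Hermitian form. The converse is the theorem of the fixed part, applied on a finite \'etale cover.
\sk
On $\Gr^W$ we have $T=T_s$, which has finite order. Hence $(a')$ can be tested on a section of $P_S$ over any dense open subset of $S$. It is thus independent of the stratification, automatic for point strata, and implied by $(a)$.
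\ms\nin
{\bf 1.3. The Hirzebruch-Milnor class.} Let $p:L|_X\to X$ be the projection and $j:P|_\Si\hookrightarrow L|_\Si$ the inclusion. Since $p^*$ is bijective on Chow groups and $Q_y(\ell)$ is invertible, there is a unique class $M_y(X)$ on $\Si$ with
$$Q_y(\ell)\cap p^*M_y(X)=T_{y*}(j_!\varphi_f\Q_{h,P}).\leqno(1.3.1)$$
We compare it with the class of \cite{MSS1} in (2.5). To verify (0.1), consider
$$W=\{(x,v,\tau)\in L\times\C\mid s(x)=\tau v\},\qquad W_0=\{\tau=0\}=L|_X.$$
The open set $\{v\ne0\}$ of $W$ is $P$, and $\tau=f$ on it. The complex $\psi_\tau\Q_W$ is Verdier's specialization of $\Q_Y$, whose restriction to the zero section is $\Q_X$. Hence $\varphi_\tau\Q_{h,W}=j_!\varphi_f\Q_{h,P}$.
\sk
As $W\setminus W_0$ is smooth, $T_{y*}(W)-T^{\vir}_{y*}(W)$ comes from $W_0$. It is killed by $i^!$, because the normal bundle of $W_0$ is trivial. So (1.1.2) gives
$$T_{y*}(\varphi_\tau\Q_{h,W})=T_{y*}^{\vir}(W_0)-T_{y*}(W_0)=Q_y(\ell)\cap p^*\bigl(T_{y*}^{\vir}(X)-T_{y*}(X)\bigr),$$
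and (0.1) follows.

\bs\bs
\centerline{\bf 2. Proofs of the general formulas}
\bs\nin
We express $M_y(X)$ through Hodge bundles and deduce Theorem 1. We then prove Theorem 2 and Corollary 1.
\ms
Let $V_S$ be the total space of $\pi_S^*L$. It is a good compactification of $P_S$ over $L|_\Si$. Its boundary consists of the inverse images of the $D_i$ and of the zero section $D_0\cong\St$. Let $\M^j_S$ be the Deligne extension of $\Hc^j_S$ to $V_S$.
\ms\nin
{\bf Proposition 2.1.} {\it For every hypersurface $X$,}
$$M_y(X)=\frac u{1+ye^{-u\ell}}\cap\sum_{S,j,p}(-1)^jt^p\,\pi_{S*}\bigl(ch_u(\Gr_F^p\M^j_S|_{D_0})\cap\La_{\St}\bigr).\leqno(2.1.1)$$
\ms\nin
{\it Proof.} The class of the logarithmic cotangent bundle of $V_S$ is the pull-back of $[\Omega^1_{\St}(\log D)]+[\Oc]$. Hence $\La_{V_S}$ is the pull-back of $\La_{\St}$ multiplied by $u\ell/(1-e^{-u\ell})$. This factor equals $Q_y(\ell)\,u/(1+ye^{-u\ell})$. Every class on $V_S$ is the pull-back of its restriction to $D_0$. Now apply (1.1.1) to the right-hand side of (1.3.1).\qed
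\ms\nin
{\bf Lemma 2.2.} {\it Let $D$ be a divisor with simple normal crossings on a smooth quasi-projective variety $V$. Let $\M$ be the Deligne extension of a local system with finite monodromy on $V\setminus D$. For a face $Z$, let $r_{Z,\be}$ be the dimension of the joint eigenspace, with eigenvalues $\e(-\be_i)$, of the local monodromies around the $D_i\supset Z$. Then}
$$ch_u(\M)=\sum_{Z,\be}r_{Z,\be}\,\ep_{Z,\be}\quad\hbox{\it in }{\rm CH}^\bullet(V)_\Q[y].$$
\ms\nin
{\it Proof.} By homogeneity we may take $u=1$. Let $m$ be the order of the monodromy group. By Kawamata's lemma \cite[4.1.12]{La}, there is a finite flat cover $\kappa:V'\to V$ with $V'$ smooth and $\kappa^*D_i=mD'_i$, where the $D'_i$ are smooth and cross normally. The pull-back of the local system extends to $V'$. After a further finite \'etale cover it is the constant sheaf $\C^r$.
\sk
Let $z_i$ be a local equation of $D'_i$. Then $\kappa^*\M\subset\Oc^r$ has a local basis of the form $\prod_iz_i^{m\be_i}\cdot e$, where $e$ runs over a basis of joint eigenvectors. For a set $J$ of indices, put
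$$\M_J=\Oc^r\cap(\kappa^*\M)\bigl(*\textstyle\sum_{i\notin J}D'_i\bigr),\qquad\mathcal Q_J=\Oc^r\big/\textstyle\sum_{i\in J}\M_{\{i\}}.$$
The sheaf $\M_J$ has the local basis $\prod_{i\in J}z_i^{m\be_i}\cdot e$. So the inclusions among the $\M_J$ with $J\subset I$ form a Koszul resolution of $\mathcal Q_I$. By M\"obius inversion,
$$[\kappa^*\M]=\sum_I(-1)^{|I|}[\mathcal Q_I].$$
\sk
The sheaf $\mathcal Q_I$ is supported on $\bigcap_{i\in I}D'_i$. Let $Z'$ be a connected component of this intersection, lying over a face $Z$. The local monodromies with $i\in I$ act on $\C^r$ by matrices which are locally constant, hence constant, along $Z'$. Near $Z'$ we therefore have
$$\mathcal Q_I\cong\bigoplus_\be\Bigl(\Oc\big/\sum_{i\in I}\Oc(-m\be_iD'_i)\Bigr)^{r_{Z,\be}}.$$
By Riemann-Roch, this part of $\mathcal Q_I$ has Chern character
$$\sum_\be r_{Z,\be}\,[Z']\prod_{i\in I}\frac{1-e^{-m\be_iD'_i}}{D'_i}.$$
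Since $\kappa^*[Z]=m^{|I|}\sum_{Z'}[Z']$, we obtain the pull-back of the asserted equality. Finally, $\kappa^*$ is injective on rational Chow groups.\qed
\ms\nin
{\bf 2.3. Proof of Theorem 1\,(i).} Fix $\al$, and put $p=\lfloor n-\al\rfloor$, $\la=\e(-\al)$. Each pair consisting of an integer $p$ and a root of unity $\la$ arises from exactly one $\al$. By (1.2), the sheaves $\Gr_F^p\Gr^W_k\Hc^j_{S,\la}$ are local systems with finite monodromy. By admissibility, their Deligne extensions are the graded pieces of $\Gr_F^p\M^j_{S,\la}$ for $W$. We apply Lemma (2.2) to them on $V_S$.
\sk
Each face $Z$ of $\St$ gives two faces of $V_S$: its inverse image, and the intersection of that with $D_0$. The monodromy around $D_0$ is the scalar $\la$, so the residue there is $\fa$. The two faces thus have the same multiplicities, and their classes add up to
$$\ep_{Z,\be}\bigl(1+(e^{-u\fa D_0}-1)\bigr)=\ep_{Z,\be}\,e^{-u\fa\ell}.$$
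Summing over $k$ and $j$ gives
$$\sum_j(-1)^jch_u\bigl(\Gr_F^p\M^j_{S,\la}|_{D_0}\bigr)=(-1)^{n-1}e^{-u\fa\ell}\sum_{Z,\be}n_{Z,\al,\be}\,\ep_{Z,\be}.\leqno(2.3.1)$$
Substituting this in (2.1.1) proves (0.2).\qed
\ms\nin
{\bf 2.4. Proof of Theorem 1\,(ii).} We use Griffiths' positivity theorem \cite{Gr}, \cite{Pe} in the following form. For a polarizable variation of Hodge structure on a smooth curve, with unipotent local monodromies, the canonical extension satisfies $\sum_pp\deg\Gr_F^p\ge0$. Equality holds if and only if $F$ is locally constant.
\sk
We may assume $d=\dim\Si\ge1$. Let $S$ be a stratum of dimension $d$. A general slice transversal to $S$ has an isolated singularity, so $\Hc^j_S=0$ unless $j=n-1-d$. For this $j$, extend $\M^j_S$ to the $\PP^1$-bundle $\overline V_S\supset V_S$.
\sk
Let $\gamma_{S,p}$ be the parabolic first Chern class of $\Gr_F^p\M^j_S$. It is obtained by adding to $c_1$ each boundary divisor, multiplied by the sum of the numbers $\be\in(0,1]$ which occur in $\Gr^p_F$ of the limit along that divisor. After a base change making the monodromies unipotent, it becomes $c_1$ of $\Gr_F^p$ of the canonical extension. It is therefore additive for $W$, and compatible with restriction to curves meeting $P_S$.
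\sk
Put $\gamma_S=\sum_pp\gamma_{S,p}$. By positivity, $\gamma_S\cdot\Gamma'\ge0$ for every irreducible curve $\Gamma'\subset\overline V_S$ meeting $P_S$. Equality means that $F$ is locally constant on $\Gr^W$ along $\Gamma'$. This is the case for the fibers, so $\gamma_S$ is pulled back from $\St$.
\sk
Even without $(a')$, the two sides of (2.3.1) agree in degree $0$. In degree $1$ they differ by $u$ times the parabolic first Chern class. Hence the two sides of (0.2) differ in dimension $d-1$ by
$$(-1)^{n-1-d}\,u\sum_{\dim S=d}\ \sum_pt^p\,\pi_{S*}\bigl(\gamma_{S,p}|_{D_0}\cap[\St]\bigr).$$
Suppose that this vanishes. Divide by $u$, differentiate at $t=1$, and intersect with $h^{d-1}$, where $h$ is very ample on $\Si$. We get
$$\sum_{\dim S=d}\gamma_S\cdot\Gamma_S=0,$$
where $\Gamma_S\subset\St$ is the curve cut out by $d-1$ general members of $\pi_S^*|h|$.
\sk
Now $\gamma_S\cdot\Gamma_S=\gamma_S\cdot\Gamma'\ge0$ for any section $\Gamma'$ of $\overline V_S$ over $\Gamma_S$ which meets $P_S$. So all these numbers vanish. The tangent vectors of such curves $\Gamma'$ are dense in the tangent bundle of $P_S$. Hence $F$ is locally constant on $\Gr^W\Hc^j_S$, which is $(a')$.\qed
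\ms\nin
{\bf 2.5. Comparison with \cite{MSS1} and \cite{MSS2}.} Let $Y$ be projective, $L$ very ample, and $s'$ a general section of $L$, with zero set $H$. The class defined in \cite{MSS1} is $T_{y*}(i_!\varphi_{s/s'}\Q_h)$, where $i:\Si\setminus H\hookrightarrow\Si$. We compute it by (1.1.1), using $\St$ with the boundary $D\cup\pi_S^{-1}H$. The section $s':\St\to V_S$ is transversal to the faces, so the Deligne extension is $s'^*\M^j_S$. The additional boundary divisor adds $[\Oc]-[L^{-1}]$ to the logarithmic cotangent bundle, and so multiplies $\La_{\St}$ by $u/(1+ye^{-u\ell})$. The result is (2.1.1), and the two definitions agree.
\sk
Theorem 1 of \cite{MSS2} concerns $T_{y*}(i_!\varphi_g\Q_h)$ for $g=s/s'^m$, where $s'$ is now a section of an $m$-th root of $L$. Under $(a')$, formula (1.1.1) and Lemma (2.2) express this class as the right-hand side of (0.2), formed with $\ell=0$ and with the variations defined by $g$ on the strata of $\Si\setminus H$. Suppose that $(b)$ holds as well, and let $\mathcal L_{\St,\la}$ be the Deligne extension of the rank $1$ local system in $(b)$. Then Lemma (2.2) gives
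$$\sum_{Z,\be}n_{Z,\al,\be}\,\ep_{Z,\be}=n_{S,\al}\,ch_u(\mathcal L_{\St,\e(-\al)}),$$
and we recover \cite[(0.3)]{MSS2}.
\ms\nin
{\bf 2.6. Proof of Theorem 2.} All congruences are modulo $u^3$. Write $T_{(k)}$ and $c_{(k)}$ for the components of $T_{y*}$ and $c_*$. We have $Q_y(a)\equiv1+(1-u/2)a+u^2a^2/12$. Hence the part of degree $j$ of $T_y^*$ is congruent to
$$(1-u/2)^jc_j+\frac{u^2}{12}(c_1c_{j-1}-jc_j)\equiv\vt^jc_j+\frac{u^2}{12}c_1c_{j-1}.$$
For smooth $W$ this gives
$$T_{(k)}(W)\equiv\vt^{\dim W-k}c_{(k)}(1_W)+\frac{u^2}{12}\,c_1(W)\cap c_{(k+1)}(1_W),\leqno(2.6.1)$$
and the same holds for virtual classes.
\sk
{\it Step} 1. Let $b:Y_2\to Y_1$ be a projective birational morphism of smooth $n$-folds which is an isomorphism outside a closed subset $X_1\subset Y_1$. Put $X_2=b^{-1}X_1$, $K=K_{Y_2/Y_1}$ and $\phi=b_*1_{Y_2}-1_{Y_1}$. Define a class in $\HH_k(X_1)[y]$ by
$$\aligned\delta(b)={}&b_*T_{(k)}(X_2)-T_{(k)}(X_1)-\vt^{n-k}c_{(k)}(\phi)\\
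&-\frac{u^2}{12}\Bigl(c_1(Y_1)\cap c_{(k+1)}(\phi)-b_*\bigl(K\cdot c_{(k+1)}(1_{Y_2})\bigr)\Bigr),\endaligned$$
where the intersection with $K$ is taken on $X_2$. We claim that $\delta(b)\equiv0$.
\sk
By additivity, (2.6.1) and $c_1(Y_2)=b^*c_1(Y_1)-K$, the claim holds after push-forward to $Y_1$. Suppose that $b$ is the blow-up of a smooth center $C\subset X_1$ with normal bundle $N_C$. Then every term of $\delta(b)$, with the first two taken together, comes from a class on $C$ which depends only on $C$ and $N_C$. We may thus replace $Y_1$ by the projective completion of $N_C$. There the push-forward from $C$ is injective, and the claim follows.
\sk
For a composition, the projection formula gives $\delta(bb')=\delta(b)+b_*\delta(b')$. By weak factorization \cite{AKMW}, applied to compactifications, $Y_2$ is connected to $Y_1$ by smooth blow-ups and blow-downs over $Y_1$, with centers over $X_1$. This proves the claim in general.
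\sk
{\it Step} 2. Put $E=\bigcup_iE_i$. Apply (2.6.1) and adjunction to the $E_I$. By inclusion and exclusion,
$$\aligned T_{(k)}(E)\equiv{}&\vt^{n-k}c_{(k)}\Bigl(1_E-\sum_{I\ne\emptyset}(1-\vt^{-1})^{|I|}1_{E_I^\circ}\Bigr)\\
&+\frac{u^2}{12}\Bigl(c_1(\Yt)\cap c_{(k+1)}(1_E)-\sum_iE_i\cdot c_{(k+1)}(1_{E_i^\circ})\Bigr).\endaligned\leqno(2.6.2)$$
The class $c_*(1_{E_I^\circ})$ is the Chern class of the logarithmic tangent bundle of $E_I$, see \cite{Al}. Hence $E_j\cdot c_*(1_{E_I^\circ})=c_*(1_{E^\circ_{I\cup\{j\}}})$ for $j\notin I$, also when $I=\emptyset$. Together with $\sum_jm_jE_j=\ell$, this gives
$$K_{\Yt/Y}\cdot c_*(1_{\Yt\setminus E})=\sum_ik_i\,c_*(1_{E_i^\circ}),$$
$$E_i\cdot c_*(1_{E_i^\circ})=\frac\ell{m_i}\cap c_*(1_{E_i^\circ})-\sum_{j\ne i}\frac{m_j}{m_i}\,c_*(1_{E_{ij}^\circ}).$$
\sk
{\it Step} 3. By A'Campo \cite{AC}, the virtual representation of $T_s$ on the Milnor cohomology at $x$ is the sum over $i$ of $\chi_i(x)$ copies of the regular representation of $\Z/m_i$. Moreover $\sum_{j=1}^m\bigl(6(j/m)^2-6j/m+1\bigr)=1/m$. Hence
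$$\sum_i\chi_i=1_X+\nu_1,\qquad\sum_i\chi_i/m_i=1_X+\nu_2.$$
Push (2.6.2) forward to $X$, and use $\delta(\rho)\equiv0$ and the last four identities. Since $(1-\vt^{-1})^2\equiv u^2/4$ and $(1-\vt^{-1})^3\equiv0$, we obtain
$$\aligned T_{(k)}(X)\equiv{}&\vt^{n-1-k}c_{(k)}\bigl(1_X+(1-\vt)\nu_1\bigr)\\
&+\frac{u^2}{12}\Bigl((c_1(Y)-\ell)\cap c_{(k+1)}(1_X)-\ell\cap c_{(k+1)}(\nu_2)+c_{(k)}(\eta)\Bigr).\endaligned$$
Subtract this from the virtual version of (2.6.1) for $X$. The difference between the virtual Chern class and $c_*(1_X)$ is $M$, by \cite{PP} or by (0.1) and (2.1.1) at $y=-1$. This proves (0.3).\qed
\ms\nin
{\bf 2.7. Proof of Corollary 1.} By Ehresmann's theorem and inclusion and exclusion, the $\chi_I$ are constant on $\Si$. Hence so are $\eta$ and the $\nu_i$.
\sk
Let $Y_0$ be a general linear section of dimension $c={\rm codim}_Y\Si$, and let $x\in Y_0\cap\Si$. Then $\rho$ restricts to an embedded resolution of $X\cap Y_0$ with the same $m_i$, $k_i$ and $\chi_I(x)$. Shrink $Y_0$ around $x$, and compactify it smoothly so that $x$ is the only singular point of the closure of $X\cap Y_0$. Taking degrees in (0.2) and (0.3) for this hypersurface gives
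$$(-1)^{n-1}\sum_\al n_{x,\al}\,t^{\lfloor n-\al\rfloor}\equiv\vt^{c-1}\bigl(\nu_0(x)-(1-\vt)\nu_1(x)\bigr)-\frac{u^2}{12}\,\eta(x).$$
The coefficient of $u^2$ determines $\eta(x)$.\qed

\bs\bs
\centerline{\bf 3. Semi-weighted-homogeneous case}
\bs\nin
We prove Proposition 1, and apply it to complete families of weighted homogeneous singularities to obtain Theorem 3.
\ms\nin
{\bf Definition 3.1.} Let $\Si$ be smooth, connected and projective, of codimension $c$. Let $d,d_1,\dots,d_c$ be positive integers. We say that $X$ is {\it semi-weighted-homogeneous along $\Si$}, with weights $w_i=d_i/d$, if $\Oc_Y$ has a decreasing filtration by ideals $I_k$ with the following properties.
\sk\nin
(i) Locally there are generators $x_1,\dots,x_c$ of the ideal of $\Si$ such that $I_k$ is generated by the monomials of degree $\ge k$, where $\deg x_i=d_i$.
\sk\nin
(ii) The section $s$ lies in $I_dL$. Its initial form $s_0\in(I_d/I_{d+1})\otimes L$ has an isolated critical point on each fiber of $\Nc={\rm Spec}\bigoplus_kI_k/I_{k+1}\to\Si$.
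\sk
The $I_k$ induce a filtration of the conormal bundle by subbundles. We denote the Chern roots of its $k$-th graded piece by $-a_i$, where $i$ runs over the indices with $d_i=k$.
\ms\nin
{\bf 3.2. Proof of Proposition 1.} In a family of isolated singularities in $c$ variables with constant Milnor number, the vanishing cycles of the total function form a local system in degree $c-1$. Its stalks are the vanishing cohomology groups of the members \cite{LS}. The Hodge filtrations agree at a general parameter by \cite{DMST}, and hence everywhere, since both vary holomorphically \cite{Va}.
\sk
Consider the smooth family ${\rm Spec}\bigoplus_{k\in\Z}I_k\tau^{-k}\to\C$, with fibers $Y$ over $1$ and $\Nc$ over $0$. Along $\Si\times\C$, the section $\tau^{-d}s$ defines a family of semi-weighted-homogeneous germs with fixed weights, hence with constant Milnor number. So we get an admissible variation on $P_\Si\times\C$. It is constant along $\C$ by the theorem of the fixed part \cite{SZ}. We may therefore compute $\Hc^{c-1}_\Si$ from $(\Nc,s_0)$.
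\sk
Let $\Omega_\al$ be the part of degree $d\al$ of
$$\Omega^c_{\Nc/\Si}\big/ds_0\wedge\bigl(\Omega^{c-1}_{\Nc/\Si}\otimes L^{-1}\bigr),\quad\hbox{where }\deg dx_i=d_i.$$
The Koszul complex of $ds_0$ is a resolution on every fiber, so $\Omega_\al$ is a vector bundle on $\Si$. Filter $\Omega^j_{\Nc/\Si}$ by the powers of the ideal of the zero section. The associated graded sheaf is ${\rm Sym}\,N^*\otimes\bigwedge^jN^*$, where $N^*$ is the graded conormal bundle. The Koszul complex thus gives $ch_u(\Omega_\al)=\omega_\al$, with $\omega_\al$ as in (0.5).
\sk
Trivialize $L$ locally, with fiber coordinate $v$, and put $g=s_0/v$. By Steenbrink's description of the Hodge filtration for weighted homogeneous polynomials \cite{St1}, \cite{ScSt}, the map $\omega\mapsto[\omega/dg]$ identifies each fiber of $\Omega_\al$ with
$$\Gr_F^{c-\lceil\al\rceil}H^{c-1}(g^{-1}(1),\C)_{\e(-\al)}.$$
This identification is canonical and holomorphic on $P_\Si$. By homogeneity, $[\omega/dg]$ is $v^\al$ times a section which is flat in $v$. Hence the sections $v^{1-\lceil\al\rceil}[\omega/dg]$, with $\omega$ running over lifts of local bases of the $\Omega_\al$, form a basis of the Deligne extension adapted to $F$. Since $\Oc(D_0)|_{D_0}=L$, we get
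$$\Gr_F^{c-\lceil\al\rceil}\M^{c-1}_{\Si,\e(-\al)}\big|_{D_0}\cong\Omega_\al\otimes L^{\lceil\al\rceil-1}.$$
This isomorphism is algebraic because $\Si$ is projective. Now (0.4) follows from (2.1.1).
\sk
It remains to find a simultaneous resolution. Let $Y'={\rm Proj}\bigoplus_{k\ge0}I_k$ be the weighted blow-up. Identify $Y$ \'etale locally with $\Si\times\C^c$ by means of the $x_i$. Then $Y'$ is covered by quotients of $\Si\times\C^c$ by cyclic groups. In these charts, the exceptional divisor and the proper transform of $X$ have semi-invariant equations. By (3.1)(ii), near any common zero these equations are part of a coordinate system relative to $\Si$ which is semi-invariant under the stabilizer.
\sk
So along the exceptional divisor, $Y'$ with the total transform of $X$ is \'etale locally the product of $\Si$ with a toric pair. Apply a resolution of $Y'$ and of this divisor which commutes with smooth morphisms \cite[Chapter 3]{Ko}. It preserves the product structures and is an isomorphism outside $\Si$. Hence it is simultaneous.\qed
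\ms\nin
{\bf 3.3. Complete families of surface singularities.} Let $g\ge2$, and let $C_g$ be the hyperelliptic curve $p_3^2=h(p_1,p_2)$, where $h$ is a squarefree binary form of degree $2g+2$. A morphism from a smooth projective curve $B$ to $C_g$, possibly constant, is given by a line bundle $A$, sections $p_1,p_2$ of $A$ without common zeros, and a section $p_3$ of $A^{g+1}$. Over $B_i=\{p_i\ne0\}$, for $i=1,2$, put
$$l=p_2x_1-p_1x_2,\qquad b_i=p_3(x_i/p_i)^{g+1}.$$
The binary forms $b_i^2-h(x_1,x_2)$ and $b_2-b_1$ vanish on $l=0$, so they are divisible by $l$. Introduce a third variable $x_3^{(i)}$ over $B_i$, with the gluing
$$x_3^{(1)}-x_3^{(2)}=(b_2-b_1)/l,\leqno(3.3.1)$$
and define
$$f_g=l\,x_3^2+2b_ix_3+(b_i^2-h)/l,\quad\hbox{so that}\quad l\,f_g=(l\,x_3+b_i)^2-h.\leqno(3.3.2)$$
The second equality shows that $f_g$ does not depend on $i$. It is weighted homogeneous of degree $2g+1$ for the degrees $(1,1,g)$.
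\sk
For {\it every} point of $B$, the origin is the only critical point of $f_g$. Indeed, at a point with $x_1=x_2=0$ and $x_3\ne0$ we have $df_g=x_3^2\,dl\ne0$. At a critical point with $(x_1,x_2)\ne0$ we would have $f_g=0$ and $l\,x_3+b_i=\frac12\partial f_g/\partial x_3=0$. By (3.3.2) this forces $h=dh=0$, which is impossible since $h$ is squarefree.
\ms\nin
{\bf 3.4. Construction of $X$ and $X'$.} Let $B\subset C_2\times C_3$ be a smooth connected curve of degree $50$ over $C_2$ and $35$ over $C_3$; a general member of a suitable very ample system will do. For $X$ we use the projection $B\to C_2$ and a constant map $B\to C_3$. For $X'$ we use a constant map $B\to C_2$ and the projection $B\to C_3$. In each case choose a line bundle $R_g$ on $B$ whose $(2g+1)$-st power is the bundle $A_g$ of (3.3). Then $(\deg R_2,\deg R_3)$ is $(20,0)$ for $X$ and $(0,10)$ for $X'$. Let $R$ be a line bundle on $B$ of degree $0$ for $X$ and of degree $4$ for $X'$.
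\sk
Let $Y=B\times\PP^9$, and let $H$ be the exterior product of a line bundle of large degree on $B$ with $\Oc(1)$. Put $L=H^{35}$. We consider
$$\Psi=f_2(x_1,x_2,x_3)+f_3(x_4,x_5,x_6)+x_7^5+x_8x_9,$$
where the variables take values in the following line bundles:
$$x_1,x_2\in H^7R_2,\quad x_3\in H^{14}R_2^{-3},\quad x_4,x_5\in H^5R_3,\quad x_6\in H^{15}R_3^{-4},$$
$$x_7\in H^7,\quad x_8\in H^{14}R,\quad x_9\in H^{21}R^{-1}.$$
The variables $x_3$ and $x_6$ are glued by (3.3.1). This defines a bundle $\Vc\to Y$ with fiber $\C^9$ and weighted homogeneous transition functions. The polynomial $\Psi$ is a map $\Vc\to L$ whose only critical point on each fiber is $0$.
\sk
Let $\Delta$ be the class of a fiber of $Y\to B$. The nine line bundles have numerical classes $d_iH+\delta_i\Delta$, as follows.
$$\begin{array}{c|rrrrrrrrr}
d_i&7&7&14&5&5&15&7&14&21\\ \hline
\delta_i\hbox{ for }X&20&20&-60&0&0&0&0&0&0\\
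\delta_i\hbox{ for }X'&0&0&0&10&10&-40&0&4&-4
\end{array}$$
By the choice of $H$ they are very ample and have $H^1=0$.
\sk
For any global sections $x_1,x_2$, the vanishing of $H^1$ allows us to solve (3.3.1). Using a linear right inverse of the \v Cech differential, we may choose the solution polynomially in $(x_1,x_2)$. Any global section may be added to it. The same applies to $x_6$. We thus obtain a family of sections $\sigma$ of $\Vc$, parametrized by an affine space. Its evaluation map to $\Vc$ is a submersion, because the nine line bundles are globally generated.
\sk
By generic smoothness, a general $\sigma$ is transversal to the zero section of $\Vc$, and to the smooth hypersurface $\{\Psi=0\}$ away from the zero section. We define $X$, respectively $X'$, by $\Psi\circ\sigma=0$.
\ms\nin
{\bf 3.5. Proof of Theorem 3.} By transversality, the singular locus is the smooth curve $\sigma^{-1}(0)$. The components of $\sigma$ define ideals $I_k$ as in (3.1), with $d=35$ and initial form $\Psi$. This proves (ii).
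\sk
The curve is obtained by imposing $x_1=0,\dots,x_9=0$ in turn. Here $x_3$ and $x_6$ become global sections once the two preceding variables vanish. Each step cuts out an ample divisor, which is smooth for general $\sigma$. So the curve is connected. In both rows of the table we have
$$\sum_i\delta_i=-20,\qquad\sum_i\delta_i/d_i=10/7.$$
Put $w=\prod_id_i$. Both curves have the class $w\bigl(H^9+\frac{10}7H^8\Delta\bigr)$, and both have degree $w$ over $B$. Their normal bundles have the same degree, so their genera agree by adjunction. This proves (i).
\sk
The virtual $\chi_y$-genera of $X$ and $X'$ coincide. The ranks in (0.4) coincide too, as do $\deg\ell$ and the genera. So (0.1) and Proposition 1 give
$$\chi_y(X')-\chi_y(X)=\sum_\al t^{9-\lceil\al\rceil}\,(\deg\omega_\al-\deg\omega'_\al).\leqno(3.5.1)$$
We have $\deg a_i=d_i\,H\cdot\Si+\delta_iw$. The logarithmic derivative of the $i$-th factor of (0.5) with respect to $ua_i$, at $a_i=\ell=0$, is $-r_{w_i}$, where
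$$r_\theta=\frac{1-q}{(1-q^\theta)(1-q^{1-\theta})}.$$
Since $r_{2/5}=r_{3/5}$, the contributions of $\delta_8$ and $\delta_9$ cancel.
\sk
Put $\xi=q^{1/5}$ and $\zeta=q^{1/7}$. The spectra of $f_2$, $f_3$ and $x_7^5$ are
$$P_2=\frac{\xi^4(1-\xi^4)^2(1-\xi^3)}{(1-\xi)^2(1-\xi^2)},\quad
P_3=\frac{\zeta^5(1-\zeta^6)^2(1-\zeta^4)}{(1-\zeta)^2(1-\zeta^3)},\quad P_0=\sum_{k=1}^4\xi^k,$$
and that of $x_8x_9$ is $q$. Therefore $\sum_\al(\deg\omega_\al-\deg\omega'_\al)\,q^\al$ equals
$$20uw\,qP_0P_2P_3\bigl((3r_{2/5}-2r_{1/5})-(2r_{3/7}-r_{1/7})\bigr).\leqno(3.5.2)$$
Clearing denominators, we find
$$P_2\,(3r_{2/5}-2r_{1/5})=(1-q)(\xi^4+\xi^6),$$
$$P_3\,(2r_{3/7}-r_{1/7})=(1-q)(\zeta^5+\zeta^6+\zeta^8+\zeta^9).$$
So (3.5.2) equals $20uw\,q(1-q)(G-G')$, where
$$G=(\xi^5+\xi^6+2\xi^7+2\xi^8+\xi^9+\xi^{10})P_3,\qquad G'=(\zeta^5+\zeta^6+\zeta^8+\zeta^9)P_0P_2.$$
The coefficients of $\zeta^5,\dots,\zeta^{16}$ in $P_3$, and of $\xi^5,\dots,\xi^{15}$ in $P_0P_2$, are respectively
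$$1,2,3,5,6,7,7,6,5,3,2,1\qquad\hbox{and}\qquad1,3,7,12,16,18,16,12,7,3,1.$$
Replacing each $q^\al$ by $q^{\lceil\al\rceil}$ turns $G$ and $G'$ into
$$7q^2+188q^3+185q^4+4q^5\qquad\hbox{and}\qquad5q^2+187q^3+187q^4+5q^5.$$
Their difference is $q^2(2+q)(1-q^2)$. To obtain (3.5.1), we multiply this by $20uw\,q(1-q)$ and replace $q^k$ by $t^{9-k}$. The result is
$$\chi_y(X')-\chi_y(X)=20w\,u^3\,t^2(1+t)(1+2t)=20w\,y^2(1-y)(1-2y)(1+y)^3.$$
This proves (iii).\qed

\end{document}
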